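# From noisy time series to dissipativity: an exact test for dynamic supply rates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when noisy input-output data prove that an unknown linear system is strictly dissipative. Only a bound on the lag and a bound on the noise energy are given, and controllability is not assumed. For supply rates given by arbitrary quadratic difference forms, we obtain a necessary and sufficient condition for every consistent system to have a storage function. For nonnegative storage functions, we do the same under an inertia condition that covers weighted gain and passivity. Both conditions are decidable in polynomial time, while the second problem is coNP-hard without the inertia condition. Different systems may have different storage functions, but we prove that a single explicit one, with enough memory, always serves them all. The usual S-procedure can overestimate the gain guaranteed by the data by an arbitrarily large factor. Our main tool is an exact S-lemma for a real norm-bounded matrix acting on complex vectors. It also characterizes the real performance radius, for which Hu and Qiu gave a lower bound in 1996.

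## 1. Introduction

Dissipativity [2] lets one draw conclusions about an interconnection from energy balances of its parts. The sharpest conclusions use dynamic supply rates, such as frequency-weighted gains and integral quadratic constraints [3]. Quadratic difference forms (QDFs) express these supply rates directly in the measured variables [4], which makes them well suited to analysis without a model.

Van Waarde, Coulson and Padoan [1] recently studied when an exact input-output trajectory certifies dissipativity with respect to a QDF. Their conditions are sufficient in general, and necessary for a class of static supply rates. They ask for necessary and sufficient conditions for dynamic supply rates, and for a theory that tolerates noise.

We address these two questions together. Noisy data are consistent with infinitely many systems, and they prove dissipativity precisely when each of these systems is dissipative. We characterize this property and show that it can be decided in polynomial time.

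### 1.1. Related Work

Finite-horizon dissipativity was verified from exact data in [5, 6]. The infinite-horizon results of [1] use data informativity [7] and the identifiability theorem of [8]. For noisy input-output data, sufficient linear matrix inequalities (LMIs) appear in [9], and controller synthesis is treated in [10]. The conditions in [11, 12] are necessary and sufficient, but they concern state measurements, static supply rates, and the existence of one quadratic function of the state that is a storage function for all consistent systems. We use the autoregressive noise model of [13].

Removing the common state function leads to a classical difficulty in robust control: the consistent parameters form a ball of *real* matrices, while frequency responses are complex. For stability, this was resolved by the real stability radius formula [14], which involves the second singular value of a scaled matrix; see also [15]. For performance, Hu and Qiu [16] introduced the real performance radius and obtained a lower bound. Exact frequency-wise LMIs are known for single-input single-output systems [17], and asymptotically exact LMI hierarchies are available in general [18]. We are not aware of a previous exact counterpart of [14] for multivariable performance.

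The topological part of our proof follows the method of Agrachev and Lerario [19], which Blekherman and Dunbar [20] used to certify infeasibility of three quadratic inequalities. Polynomial-time algorithms for a fixed number of quadratic constraints go back to Barvinok [21]. Our storage functions are related in spirit to Lyapunov functions that combine several time steps [22].

### 1.2. Contributions

The main result, Theorem 9, characterizes informativity of noisy data for supply rates of any degree. At each frequency, its condition concerns the inertia of a matrix of size twice the number of measured signals, depending on two scalar multipliers. The theorem rests on two results of independent interest.

- Theorem 4 shows that any compact family of strictly dissipative systems has a common storage function of an explicit form.
- Theorem 11 is an exact S-lemma for real matrix uncertainty. In addition to a second-eigenvalue certificate in the spirit of [14, 16], it involves a new certificate based on the third eigenvalue.

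Proposition 12 shows that omitting the new certificate costs an unbounded factor. Proposition 13 gives the hardness result, and Corollary 14 treats the real performance radius.

### 1.3. Paper Organization

Section 2 contains preliminaries, and Section 3 treats dissipativity and common storage functions. The problem is posed in Section 4 and solved in Section 5. Section 6 concludes. Auxiliary proofs are in the appendices.

### 1.4. Notation

We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ for the spectral norm, $\mathbb S^n$ for the real symmetric $n\times n$ matrices, and $\mathbb T$ for the unit circle. The symbol $\top$ denotes transposition without conjugation, and $*$ conjugate transposition. A polynomial is *Schur* if all its zeros lie in the open unit disc.

For a signal $w$ with values in $\mathbb R^q$, let $w_{[i,j]}=\operatorname{col}(w(i),\dots,w(j))$. Put $\Lambda_k(z)=\operatorname{col}(I_q,zI_q,\dots,z^kI_q)$. For a matrix $R$ with $(k+1)q$ columns and for $\Phi\in\mathbb S^{(k+1)q}$, define
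$$
R(z)=R\Lambda_k(z),\qquad \Phi(\zeta,z)=\Lambda_k(\zeta)^\top\Phi\,\Lambda_k(z).
$$
Thus $\Phi(\bar z,z)$ is Hermitian and $\Phi(z,z)$ is complex symmetric.

## 2. Preliminaries

### 2.1. Autoregressive systems

Let $w=\operatorname{col}(u,y)$ consist of $m\ge1$ inputs and $p\ge1$ outputs, put $q=m+p$, and fix $L\ge0$. For $\Theta\in\mathbb R^{p\times(qL+m)}$, define $R_\Theta=[\,-\Theta\;\;I_p\,]$ and
$$
\mathfrak B_\Theta=\{w:\mathbb Z_+\to\mathbb R^q\mid R_\Theta w_{[t,t+L]}=0\text{ for all }t\ge0\}. \tag{1}
$$
The initial segment $w_{[0,L-1]}$ and all later inputs are free, and they determine the later outputs. Every linear input-output behavior of lag at most $L$, controllable or not, is contained in some $\mathfrak B_\Theta$ whose trajectories all belong to it once their first $L$ samples are discarded. This difference does not affect Definition 2 below.

### 2.2. Real contractions acting on complex vectors

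The next lemma is known from the theory of real perturbation values [15].

**Lemma 1.** *Let $x$ and $v$ be complex vectors. There is a real matrix $\Delta$ with $\|\Delta\|\le1$ and $\Delta x=v$ if and only if*
$$
|x|^2-|v|^2\ge|x^\top x-v^\top v|.
$$

*Proof.* For real $\Delta$, the equation $\Delta x=v$ says that $\Delta\operatorname{Re}(\zeta x)=\operatorname{Re}(\zeta v)$ for all $\zeta\in\mathbb C$. This prescription defines a contraction on the span of $\operatorname{Re}x$ and $\operatorname{Im}x$ exactly when $|\operatorname{Re}(\zeta v)|\le|\operatorname{Re}(\zeta x)|$ for all $\zeta\in\mathbb T$. Such a contraction extends by zero on the orthogonal complement. Now use $2|\operatorname{Re}(\zeta x)|^2=|x|^2+\operatorname{Re}(\zeta^2x^\top x)$, and the same identity for $v$. ∎

## 3. Dissipativity and storage functions with memory

### 3.1. Strict dissipativity

Fix $d\ge0$ and $\Phi\in\mathbb S^{(d+1)q}$. No relation between $d$ and $L$ is assumed. The *supply rate* along $w$ is the QDF
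$$
s(t)=w_{[t-d,t]}^\top\,\Phi\,w_{[t-d,t]} .
$$

**Definition 2.** Let $\mathfrak W$ be a behavior or a union of behaviors. It is *strictly cyclo-dissipative* if there are $k\ge d$, $\Psi\in\mathbb S^{kq}$ and $\varepsilon>0$ such that $V(t)=w_{[t-k,t-1]}^\top\Psi w_{[t-k,t-1]}$ satisfies
$$
V(t+1)-V(t)\le s(t)-\varepsilon|w(t)|^2\qquad\text{for all }w\in\mathfrak W,\ t\ge k. \tag{2}
$$
It is *strictly dissipative* if, in addition, $V(t)\ge0$ for these $w$ and $t$. We call $V$ a *storage function* with *memory* $k$.

Apart from the margin $\varepsilon$, the main difference from [1] is that $V$ may reach further into the past than $s$. Remark 7 explains why this is needed. The memory can always be increased by padding $\Psi$ with zeros.

We say that $\Phi$ satisfies the *inertia condition* if it has at most $m$ positive eigenvalues. In that case we fix a real factorization and define a polynomial by
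$$
\Phi=C_+^\top C_+-C_-^\top C_-,\qquad 
\chi_\Theta(z)=\det\begin{bmatrix}R_\Theta(z)\\ C_+(z)\end{bmatrix}, \tag{3}
$$
where $C_+$ has $m$ rows. Note that $\deg\chi_\Theta\le pL+md$. The condition holds for the static supply rates in the necessity theorem of [1]. It also holds for $\gamma^2|\tilde u|^2-|\tilde y|^2$ and for $\tilde u^\top\tilde y$, whenever $\tilde u$ and $\tilde y$ are obtained from $w$ by finite impulse response filters and $\tilde u$ has $m$ components.

The following is a form of the Kalman–Yakubovich–Popov lemma; compare [4, 23]. Appendix B proves it in our setting.

**Proposition 3.** *(i) The behavior $\mathfrak B_\Theta$ is strictly cyclo-dissipative if and only if*
$$
\xi^*\Phi(\bar z,z)\xi>0\quad\text{for all }z\in\mathbb T\text{ and all nonzero }\xi\in\ker R_\Theta(z). \tag{4}
$$
*(ii) Under the inertia condition, $\mathfrak B_\Theta$ is strictly dissipative if and only if (4) holds and $\chi_\Theta$ is Schur of degree $pL+md$.*

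### 3.2. Common storage functions

Requiring a common storage function is usually a source of conservatism. With memory, it is not.

**Theorem 4.** *Let $\Phi$ be arbitrary, and let $\mathcal K$ be a compact set of parameters. If $\mathfrak B_\Theta$ is strictly dissipative for every $\Theta\in\mathcal K$, then so is $\bigcup_{\Theta\in\mathcal K}\mathfrak B_\Theta$. The same holds for strict cyclo-dissipativity. In both cases there is a common storage function of the form*
$$
V(t)=\sum_{i=1}^{K}\Big(1-\frac iK\Big)s(t-i)+\sum_{i=1}^{k}a_i|w(t-i)|^2, \tag{5}
$$
*with integers $K,k$ and real numbers $a_i$.*

The proof, including a formula for the second sum, is in Appendix A.

## 4. The problem of dissipativity from noisy data

The true parameter $\Theta_{\rm true}$ is unknown. We measure $w_{[0,T-1]}$, with $T>L$, where
$$
R_{\Theta_{\rm true}}w_{[t,t+L]}=v(t)\quad(0\le t<T-L),\qquad \sum_t v(t)v(t)^\top\le\Pi. \tag{6}
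$$
The noise $v$ is unknown, and $\Pi\in\mathbb S^p$ is given. Let $H$ be the Hankel matrix with columns $w_{[t,t+L]}$. If there are several experiments, their Hankel matrices are placed side by side. Write $H=\operatorname{col}(Z,Y)$, where $Y$ has $p$ rows. The set of consistent parameters is
$$
\Sigma=\{\Theta\mid R_\Theta HH^\top R_\Theta^\top\le\Pi\}.
$$

**Assumption 5.** The matrix $Z$ has full row rank, and $R_\Theta HH^\top R_\Theta^\top<\Pi$ for some $\Theta$.

These are the usual excitation and Slater conditions. Put $G=ZZ^\top$, let $\hat\Theta=YZ^\top G^{-1}$ be the least-squares estimate, and set $\hat R=R_{\hat\Theta}$ and $E=\Pi-\hat RHH^\top\hat R^\top$. Since $\hat RHZ^\top=0$,
$$
\Pi-R_\Theta HH^\top R_\Theta^\top=E-(\Theta-\hat\Theta)G(\Theta-\hat\Theta)^\top .
$$
Hence $E>0$, and $\Sigma$ is the compact convex set
$$
\Sigma=\{\hat\Theta+E^{1/2}\Delta G^{-1/2}\mid \Delta\text{ real},\ \|\Delta\|\le1\}. \tag{7}
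$$
The data will enter our test through the matrix
$$
N:=\left(HH^\top-\begin{bmatrix}0&0\\0&\Pi\end{bmatrix}\right)^{-1}
=\begin{bmatrix}G^{-1}&0\\0&0\end{bmatrix}-\hat R^\top E^{-1}\hat R. \tag{8}
$$
The equality is the block inversion formula, the Schur complement of $G$ being $-E$.

**Definition 6.** The data are *informative for dissipativity* if $\mathfrak B_\Theta$ is strictly dissipative for every $\Theta\in\Sigma$. Informativity for *cyclo-dissipativity* is defined likewise.

The storage function, its memory and the margin may all depend on $\Theta$. Since any element of $\Sigma$ could be the true parameter, no weaker requirement guarantees the property for the true system.

**Remark 7.** In [1], informativity requires a common storage function with $\Psi\ge0$ whose window starts at the same instant as that of the supply rate. Under noise, this leaves only $\Psi=0$ when $d=0$. Indeed, suppose that $\Psi_{jj}$ is the last nonzero diagonal block. As in [1, Appendix B], trajectories vanishing on $[0,j]$ force $\Psi_{jj}\operatorname{col}(I,D)=0$, where $D$ consists of the last $m$ columns of $\Theta$. By (7), $D$ ranges over a set with nonempty interior. Thus $\Psi_{jj}=0$, a contradiction.

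## 5. Main results

### 5.1. An exact test for informativity

Let $M$ and $A$ be Hermitian and $S$ complex symmetric, all of size $q\ge2$. For $\omega=(\tau,\beta)\in\mathbb R\times\mathbb C\cong\mathbb R^3$, consider the real quadratic form
$$
f_\omega(\xi)=(1-\tau)\,\xi^*M\xi-\tau\,\xi^*A\xi+\operatorname{Re}(\beta\,\xi^\top S\xi) \tag{9}
$$
on $\mathbb C^q\cong\mathbb R^{2q}$. Its eigenvalues $\lambda_1(\omega)\le\dots\le\lambda_{2q}(\omega)$ are those of the Hermitian matrix
$$
\begin{bmatrix}(1-\tau)M-\tau A&\bar\beta\bar S\\ \beta S&(1-\tau)\bar M-\tau\bar A\end{bmatrix}.
$$
Multiplying $\xi$ by a unimodular number shows that they depend only on $\tau$ and $|\beta|$. Let $\nu(\omega)$ be the number of nonpositive eigenvalues. We use the truncated cone
$$
\Omega=\{(\tau,\beta)\mid |\beta|\le\tau\le1\}
$$
and the plane triangle $\Omega_{\mathbb R}$ formed by its points with real $\beta$.

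**Definition 8.** The triple $(M,A,S)$ *passes the inertia test* if at least one of the following holds.

- **(T1)** $\nu(\omega)\le1$ for some $\omega\in\Omega_{\mathbb R}$.
- **(T2)** The set $\{\omega\in\Omega_{\mathbb R}\mid\nu(\omega)\ge3\}$ has an *island*, that is, a connected component that does not meet the boundary of the triangle.

**Theorem 9.** *Let Assumption 5 hold, and let $\Phi\in\mathbb S^{(d+1)q}$ with $d\ge0$ arbitrary.*

*(i) The data are informative for cyclo-dissipativity if and only if, for every $z\in\mathbb T$, the triple*
$$
\big(\Phi(\bar z,z),\ N(\bar z,z),\ N(z,z)\big) \tag{10}
$$
*passes the inertia test.*

*(ii) Under the inertia condition, the data are informative for dissipativity if and only if the condition in (i) holds and $\chi_{\hat\Theta}$ is Schur of degree $pL+md$.*

*(iii) Whenever the data are informative in either sense, one storage function of the form (5) certifies that property for all consistent systems.*

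*(iv) For rational $H$, $\Pi$ and $\Phi$, the conditions in (i) and (ii) can be decided in time polynomial in the size of the input, with $m$, $p$, $L$ and $d$ all variable.*

**Remark 10.** For the $\ell_2$-gain supply rate, the extra condition in (ii) says that the least-squares model is stable.

For comparison with LMI tests, note that $w_{[t-L,t]}^\top Nw_{[t-L,t]}\ge0$ on every consistent behavior, by (7) and (8). The S-procedure seeks $V$ and $\alpha\ge0$ such that
$$
V(t+1)-V(t)\le s(t)-\varepsilon|w(t)|^2-\alpha\,w_{[t-L,t]}^\top Nw_{[t-L,t]}
$$
for all signals. Evaluating this on sinusoids gives $\Phi(\bar z,z)-\alpha N(\bar z,z)>0$. The S-procedure therefore succeeds only in the special case of (T1) where $\nu=0$, $\beta=0$, and $\tau$ does not depend on $z$.

### 5.2. An S-lemma for real uncertainty

The key step is the following result, which needs no regularity assumption.

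**Theorem 11.** *For $(M,A,S)$ as above, the following are equivalent.*

*(a) $\xi^*M\xi>0$ for every nonzero $\xi\in\mathbb C^q$ with $\xi^*A\xi\ge|\xi^\top S\xi|$.*

*(b) The triple passes the inertia test.*

*(c) Either (T1) holds, or there is $\omega_0\in\Omega$ with $\nu(\omega_0)\ge3$ such that every ray in $\mathbb R^3$ starting at $\omega_0$ contains a point $\omega\in\Omega$ with $\nu(\omega)\le2$.*

The implication from (a) to (b) uses two standard facts about Čech cohomology with coefficients in $\mathbb Z_2$.

- *Leray spectral sequence* [24, Ch. IV]. For a continuous map $\pi:\mathcal P\to\Omega$ of compact metric spaces, there is a spectral sequence $H^i(\Omega;\mathcal F^j)\Rightarrow H^{i+j}(\mathcal P)$. Here $\mathcal F^j=R^j\pi_*\mathbb Z_2$ is a sheaf whose stalk at $\omega$ is $H^j(\pi^{-1}(\omega))$.
- *Alexander duality* [25, Sec. 6.2]. If $\mathcal X\subset\mathbb R^3$ is compact, then $H^i(\mathcal X)=0$ for $i\ge3$. If $\mathbb R^3\setminus\mathcal X$ is connected, then also $H^2(\mathcal X)=0$.

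*Proof of Theorem 11.* Maximizing (9) first over $\beta$ and then over $\tau$ gives
$$
\max_{\omega\in\Omega}f_\omega(\xi)=\max\{\xi^*M\xi,\ |\xi^\top S\xi|-\xi^*A\xi\}. \tag{11}
$$
So (a) says that this maximum is positive for every $\xi\ne0$.

**(b) ⇒ (c).** Suppose that (T2) holds, and choose $\omega_0=(\tau_0,\beta_0)$ in an island. By symmetry we may take $\beta_0\ge0$. Each ray from $\omega_0$ meets $\Omega$ in a segment ending on $\partial\Omega$. If $\nu\ge3$ on such a segment, its image under $(\tau,\beta)\mapsto(\tau,|\beta|)$ joins $\omega_0$ to the boundary of the triangle within $\{\nu\ge3\}$. This is impossible.

**(c) ⇒ (a).** Suppose that $\xi\ne0$ violates (a). By (11), every $f_\omega$ with $\omega\in\Omega$ is nonpositive on the real plane $\mathcal E=\mathbb C\xi$. Thus $\nu\ge2$ on $\Omega$, and (T1) fails.

Take any $\omega_0\in\Omega$ with $\nu(\omega_0)\ge3$. We construct a ray from $\omega_0$ along which $\nu\ge3$ within $\Omega$. Write $f_\omega(\cdot,\cdot)$ for the real symmetric bilinear form of $f_\omega$. Let $\mathcal N$ be the span of the eigenvectors of $f_{\omega_0}$ with nonpositive eigenvalues, and let $\mathcal E'$ be the orthogonal projection of $\mathcal E$ onto $\mathcal N$.

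Since $\dim\mathcal N\ge3$, there is $v'\in\mathcal N\setminus\mathcal E'$. On $v'+\mathcal E'$ the quadratic function $f_{\omega_0}$ is bounded above by zero, so it has a maximizer $v$. Then $f_{\omega_0}(v,\cdot)$ vanishes on $\mathcal E'$. It also vanishes on $\mathcal N^\perp$, and hence on $\mathcal E$. Moreover, $v\notin\mathcal E$, because $\mathcal E\cap\mathcal N\subseteq\mathcal E'$.

The two equations
$$
f_\omega(v,\xi)=0,\qquad f_\omega(v,\mathrm i\xi)=0
$$
are affine in $\omega\in\mathbb R^3$ and hold at $\omega_0$. They therefore hold on a line through $\omega_0$. The affine function $\omega\mapsto f_\omega(v)$ is nonpositive at $\omega_0$, so it is nonpositive on one of the two rays of this line. For $\omega\in\Omega$ on that ray, $f_\omega$ is nonpositive on the three-dimensional space $\mathcal E\oplus\mathbb Rv$. Hence $\nu(\omega)\ge3$, and (c) fails.

**(a) ⇒ (b).** Assume (a), and suppose that both (T1) and (T2) fail. Put $n=2q$. Choose $c>0$ smaller than the minimum of (11) on the unit sphere. Since (T1) fails, $\lambda_2\le0$ on $\Omega$.

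*Step 1: filling the cavities of a level set.* Let $\mathcal X=\{\omega\in\Omega\mid\lambda_3(\omega)\ge c\}$, and let $\mathcal W$ be the union of the bounded components of $\mathbb R^3\setminus\mathcal X$. Either set may be empty. The set $\mathcal W$ is open. It lies in the interior of $\Omega$, because $\mathbb R^3\setminus\Omega$ is connected, unbounded and disjoint from $\mathcal X$. Both $\mathcal X$ and $\mathcal W$ are invariant under rotations of $\beta$.

We claim that $\lambda_3>0$ on $\mathcal W$. Otherwise, after a rotation, some point of $\mathcal W\cap\Omega_{\mathbb R}$ has $\nu\ge3$. Its component in $\{\nu\ge3\}\cap\Omega_{\mathbb R}$ misses $\mathcal X$, and so stays in $\mathcal W$. That component would be an island, which proves the claim.

We have $\lambda_3<c$ on $\mathcal W$ and $\partial\mathcal W\subseteq\mathcal X$, so $\lambda_3=c$ on $\partial\mathcal W$. Define $g=\lambda_3$ on $\mathcal W$ and $g=c$ on $\Omega\setminus\mathcal W$. Then $g$ is continuous and $0<g\le c$. The compact sets $\mathcal X_r=\{\omega\in\Omega\mid\lambda_r(\omega)\ge g(\omega)\}$ satisfy
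$$
\mathcal X_1=\mathcal X_2=\varnothing,\qquad \mathcal X_3=\mathcal X\cup\mathcal W.
$$
The complement of $\mathcal X_3$ is the unbounded component of $\mathbb R^3\setminus\mathcal X$, so it is connected. Alexander duality now gives
$$
H^i(\mathcal X_{i+1})=0\qquad\text{for }0\le i\le n-1. \tag{12}
$$

*Step 2: vanishing of a cohomology group.* Consider the compact space
$$
\mathcal P=\{(\omega,[\xi])\in\Omega\times\mathbb{RP}^{n-1}\mid f_\omega(\xi)\ge g(\omega)|\xi|^2\}
$$
and its projection $\pi$ to $\Omega$. Fix $\omega$, and write $\xi=\xi_++\xi_-$, where $\xi_+$ lies in the span of the eigenvectors with eigenvalues at least $g(\omega)$, and $\xi_-$ lies in the span of the others. On the fiber $\pi^{-1}(\omega)$ we have $\xi_+\ne0$. Shrinking $\xi_-$ to zero is a deformation retraction of the fiber onto the projective space of the first span.

Let $0\le j\le n-1$. It follows that $H^j(\pi^{-1}(\omega))$ equals $\mathbb Z_2$ for $\omega\in\mathcal X_{n-j}$, and is zero otherwise. In the first case it is generated by the restriction of the generator of $H^j(\mathbb{RP}^{n-1})$. This single class gives a global section of $\mathcal F^j$ that generates every stalk. Thus $\mathcal F^j$ is the constant sheaf on the closed set $\mathcal X_{n-j}$, extended by zero, and
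$$
H^i(\Omega;\mathcal F^j)=H^i(\mathcal X_{n-j}).
$$
By (12), these groups vanish whenever $i+j=n-1$. Therefore $H^{n-1}(\mathcal P)=0$.

*Step 3: a section.* For each $[\xi]$ there is $\omega\in\Omega$ with $f_\omega(\xi)>c|\xi|^2$, and the same $\omega$ works in a neighborhood of $[\xi]$. Since $\Omega$ is convex and $f_\omega$ is affine in $\omega$, a partition of unity gives a continuous choice of $\omega$ as a function of $[\xi]$. As $g\le c$, this is a section of the projection $\mathcal P\to\mathbb{RP}^{n-1}$. Hence $H^{n-1}(\mathbb{RP}^{n-1})=\mathbb Z_2$ injects into $H^{n-1}(\mathcal P)$, contradicting Step 2. ∎

*Proof of Theorem 9.* (i) Fix $z\in\mathbb T$ and $\xi\in\mathbb C^q$. Let $h=\Lambda_L(z)\xi$, let $\varphi$ consist of its first $qL+m$ entries, and put
$$
x=G^{-1/2}\varphi,\qquad v=E^{-1/2}\hat Rh.
$$
For $\Theta$ written as in (7), the equation $R_\Theta(z)\xi=0$ is equivalent to $\Delta x=v$. By (8), $|x|^2-|v|^2=h^*Nh$ and $x^\top x-v^\top v=h^\top Nh$. Lemma 1 therefore yields
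$$
\bigcup_{\Theta\in\Sigma}\ker R_\Theta(z)=\{\xi\in\mathbb C^q\mid \xi^*N(\bar z,z)\xi\ge|\xi^\top N(z,z)\xi|\}.
$$
So (4) holds for all $\Theta\in\Sigma$ exactly when (10) satisfies Theorem 11(a) for all $z\in\mathbb T$. Proposition 3(i) and Theorem 11 give the claim.

(ii) Necessity follows from (i) and from Proposition 3(ii) applied to $\hat\Theta\in\Sigma$. Conversely, suppose that both conditions hold. Then (4) holds throughout $\Sigma$. If $\chi_\Theta(z)=0$ for some $\Theta\in\Sigma$ and $z\in\mathbb T$, there is a nonzero $\xi\in\ker R_\Theta(z)$ with $C_+(z)\xi=0$. By (3), this contradicts (4).

Since $\Sigma$ is connected, the argument principle shows that all $\chi_\Theta$ have the same number of zeros in the open unit disc. This number is $pL+md$, which is also an upper bound on their degree. Each $\chi_\Theta$ is thus Schur of degree $pL+md$, and Proposition 3(ii) applies.

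(iii) Apply Theorem 4 with $\mathcal K=\Sigma$.

(iv) The matrix $N$ is rational and computable in polynomial time. For the triple (10), the real symmetric matrix of $f_\omega$ has entries that are polynomials over $\mathbb Q$ in the five real variables describing $(z,\tau,\beta)$. Their degree is at most $2\max\{d,L\}+1$. The characteristic polynomial of this matrix can therefore be computed in polynomial time by interpolation.

For $j=2,3$, the statement $\nu\ge j$ means that the characteristic polynomial is divisible by $(\lambda-\mu_1)\cdots(\lambda-\mu_j)$ for some $\mu_1,\dots,\mu_j\le0$. Setting the remainder equal to zero gives $j$ polynomial equations. Consequently, the assertion that Theorem 11(c) holds for all $z\in\mathbb T$ is a first-order sentence over the reals. Its number of variables is an absolute constant, and its degrees and coefficient lengths are polynomially bounded. Cylindrical algebraic decomposition decides such sentences in polynomial time [26].

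For (ii), diagonalizing $\Phi$ by a rational congruence gives a factorization (3) in which $C_+$ is rational up to positive row scalings. These scalings do not affect the zeros of $\chi_{\hat\Theta}$. Its degree can be read off, and the Schur property is a sentence in two real variables. ∎

### 5.3. Sharpness and a consequence for robust control

Condition (T2) cannot be omitted, even at the price of a constant factor. Consider, for $m=1$ and $p=2$, the weighted gain supply rate
$$
s(t)=\gamma^2u(t)^2-\tfrac12\big(y_1(t)+y_2(t-1)\big)^2. \tag{13}
$$

**Proposition 12.** *For every $\gamma_0>2$ there are data satisfying Assumption 5 that are informative for dissipativity with respect to (13) with $\gamma=2$, although (T1) fails at $z=\mathrm i$ for every $\gamma\in(0,\gamma_0]$.*

By Remark 10, the S-procedure also fails for all these $\gamma$. The proof is in Appendix C.

The next result, proved in Appendix D, shows that some restriction on $\Phi$ is needed for an efficient test of nonnegative storage, unless P = NP.

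**Proposition 13.** *For unrestricted $\Phi$, deciding informativity for dissipativity is coNP-hard, even under Assumption 5 and with $L=0$.*

Finally, we return to the problem of [16]. Let $\operatorname{col}(x,y)=P(z)\operatorname{col}(v,u)$, where $P$ is a real, proper, stable rational matrix, and close the loop with $v=\Delta x$. The *real performance radius* is the infimum of $\|\Delta\|$ over the real $\Delta$ for which the loop fails to be well posed and stable with $H_\infty$ norm less than one from $u$ to $y$.

**Corollary 14.** *The loop is well posed and stable with norm less than one for every real $\Delta$ with $\|\Delta\|\le r$ if and only if, for all $z\in\mathbb T$, the triple defined on $\xi=\operatorname{col}(v,u)$ by*
$$
\xi^*M\xi=|u|^2-|y|^2,\qquad \xi^*A\xi=r^2|x|^2-|v|^2,\qquad \xi^\top S\xi=r^2x^\top x-v^\top v
$$
*passes the inertia test. When positive, the real performance radius is the supremum of these $r$.*

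*Proof.* By Lemma 1 and Theorem 11, the test says that $|y|<|u|$ whenever $\xi\ne0$ and $v=\Delta x$ for some real $\Delta$ with $\|\Delta\|\le r$. This is clearly necessary.

Conversely, taking $u=0$ shows that $\det(I-\Delta P_{11}(z))\ne0$ on $\mathbb T$ for all such $\Delta$, where $P_{11}$ is the block from $v$ to $x$. Deforming $\Delta$ to zero and using the argument principle excludes zeros outside the unit disc, including at infinity. The loop is thus well posed and stable, and $|y|<|u|$ on $\mathbb T$ gives the norm bound. ∎

The continuous-time version follows by the bilinear transformation.

## 6. Conclusion

We have given necessary and sufficient conditions for noisy input-output data to establish strict dissipativity with a dynamic supply rate. The conditions are decidable in polynomial time, and a common storage function with memory exists whenever they hold. They cover all QDFs when the storage may be indefinite, and all QDFs satisfying the inertia condition when it must be nonnegative.

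The results concern strict inequalities and data satisfying Assumption 5. In particular, they do not address noise-free data that fail the rank condition of [1]. The polynomial bound relies on general real algebraic algorithms, so a dedicated numerical method would be valuable. Measurement noise and controller design are further directions.

## Appendix A. Proof of Theorem 4

For $\ell\ge1$, let $h_\ell(t)=\sum_{i=1}^{\ell-1}(\ell-i)|w(t-i)|^2$. Then
$$
h_\ell(t+1)-h_\ell(t)=\ell|w(t)|^2-|w_{[t-\ell+1,t]}|^2. \tag{A.1}
$$

**Lemma 15.** *Let $\mathfrak W$ be a union of behaviors, let $\ell\ge\max\{d,1\}$, and put $b(t)=|w_{[t-\ell,t-1]}|^2$. Suppose that $\eta,c>0$ and $\iota\in\{0,1\}$ satisfy*
$$
\sum_{t=\ell}^{n-1}\big(s(t)-\eta|w(t)|^2\big)\ge-c\,b(\ell)-\iota c\,b(n) \tag{A.2}
$$
*for all $w\in\mathfrak W$ and $n\ge\ell$. Then $\mathfrak W$ has a storage function of the form (5), which is nonnegative on $\mathfrak W$ if $\iota=0$.*

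*Proof.* Put $\tilde s(t)=s(t)-\eta|w(t)|^2$. For $t\ge j+\ell$, define
$$
J_j(t)=c\,b(t-j)+\sum_{i=1}^j\tilde s(t-i).
$$
Shift invariance and (A.2) give $J_j(t)\ge-\iota c\,b(t)$. Also, $J_{j+1}(t+1)=J_j(t)+\tilde s(t)$. The average $U=\frac1K\sum_{j=0}^{K-1}J_j$ therefore satisfies
$$
U(t+1)-U(t)=\tilde s(t)+\frac{J_0(t+1)-J_K(t+1)}K\le\tilde s(t)+\frac{2c}K\,b(t+1).
$$
Choose $K\ge4c\ell/\eta$, and set $V=U+\frac{2c}Kh_\ell$. By (A.1), inequality (2) holds with $\varepsilon=\eta/2$ and $k=K+\ell$. If $\iota=0$, then $V\ge0$ on $\mathfrak W$. Finally,
$$
V(t)=\sum_{i=1}^K\Big(1-\frac iK\Big)\tilde s(t-i)+\frac cK\sum_{j=0}^{K-1}b(t-j)+\frac{2c}Kh_\ell(t),
$$
which has the form (5). ∎

*Proof of Theorem 4.* Fix $\Theta_0\in\mathcal K$, and take a storage function $V$ for $\mathfrak B_{\Theta_0}$ with margin $\varepsilon$ and memory $k\ge\max\{d,L,1\}$. Put $\delta=\varepsilon/(k+1)$ and $V'=V+\delta h_{k+1}$. By (A.1), on $\mathfrak B_{\Theta_0}$ we have
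$$
s(t)-V'(t+1)+V'(t)\ge\delta|w_{[t-k,t]}|^2.
$$
In the dissipative case we also have $V'(t)\ge\delta|w_{[t-k,t-1]}|^2$.

At $t=k$, these inequalities say that fixed quadratic forms are positive definite on the restrictions of $\mathfrak B_{\Theta_0}$ to $[0,k]$ and $[0,k-1]$. The corresponding restrictions of $\mathfrak B_\Theta$ are graphs, over the free variables, of linear maps that depend continuously on $\Theta$. The inequalities thus remain true, with $\delta/2$ in place of $\delta$, for $\Theta$ near $\Theta_0$. By shift invariance they then hold for all $t\ge k$.

Cover $\mathcal K$ by finitely many such neighborhoods. Let $\ell$ be the largest memory and $\eta$ the smallest of the constants $\delta/2$. Choose $c>0$ with $|V'(t)|\le c\,b(t)$ for each of the finitely many functions $V'$. For $w\in\mathfrak B_\Theta$ and the appropriate $V'$, the left side of (A.2) is at least $V'(n)-V'(\ell)$. Hence (A.2) holds on the union, with $\iota=1$ in the cyclo-dissipative case and $\iota=0$ in the dissipative case. Lemma 15 completes the proof. ∎

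## Appendix B. Proof of Proposition 3

For part (ii), let $\Gamma$ be the square matrix obtained by stacking the last $q$ columns of $R_\Theta$ and of $C_+$. The coefficient of $z^{pL+md}$ in $\chi_\Theta$ is $\det\Gamma$.

*Necessity.* Let $R_\Theta(z)\xi=0$. The real and imaginary parts of $t\mapsto z^t\xi$ belong to $\mathfrak B_\Theta$. Adding (2) for these two trajectories at $t=k$ gives
$$
(|z|^2-1)V_0\le|z|^{2(k-d)}\xi^*\Phi(\bar z,z)\xi-\varepsilon|z|^{2k}|\xi|^2,
$$
where $V_0$ is the sum of their storages at time $k$. For $z\in\mathbb T$ this proves (4).

In case (ii), $V_0\ge0$. If $|z|\ge1$ and also $C_+(z)\xi=0$, the inequality forces $\xi=0$. Thus $\chi_\Theta$ is Schur. If $\Gamma\xi=0$, there is a trajectory that vanishes before $t_0=k+L$ and has $w(t_0)=\xi$. For this trajectory $V(t_0)=0$ and $s(t_0)\le0$, so $0\le V(t_0+1)\le-\varepsilon|\xi|^2$. Hence $\Gamma$ is invertible and $\deg\chi_\Theta=pL+md$.

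*Sufficiency.* By (4) and compactness, there are $\eta,\kappa>0$ such that
$$
\Phi(\bar z,z)+\kappa R_\Theta(z)^*R_\Theta(z)\ge\eta I\qquad\text{on }\mathbb T.
$$
By Parseval's identity, every square-summable $\tilde w:\mathbb Z\to\mathbb R^q$ satisfies
$$
\sum_{t\in\mathbb Z}\Big(\tilde w_{[t-d,t]}^\top\Phi\tilde w_{[t-d,t]}-\eta|\tilde w(t)|^2+\kappa|R_\Theta\tilde w_{[t-L,t]}|^2\Big)\ge0. \tag{B.1}
$$
Let $\ell=\max\{d,L,1\}$, $w\in\mathfrak B_\Theta$ and $n\ge\ell$. Take $\tilde w=w$ on $[0,n-1]$ and $\tilde w=0$ elsewhere. The terms with $\ell\le t<n$ form the left side of (A.2). Those with $t<\ell$ sum to a fixed quadratic form in $w_{[0,\ell-1]}$, and those with $t\ge n$ sum to a fixed quadratic form in $w_{[n-\ell,n-1]}$. So (A.2) holds with $\iota=1$, and Lemma 15 proves (i).

For (ii), instead continue $\tilde w$ for $t\ge n$ by the equations
$$
R_\Theta\tilde w_{[t-L,t]}=0,\qquad C_+\tilde w_{[t-d,t]}=0.
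$$
This recursion is solvable because $\Gamma$ is invertible. Its solution decays exponentially because $\chi_\Theta$ is Schur. All terms of (B.1) with $t\ge n$ are now nonpositive. Thus (A.2) holds with $\iota=0$, and Lemma 15 applies again. ∎

## Appendix C. Proof of Proposition 12

Choose $\rho\in(0,1)$ with $\gamma_0^2(1-\rho^2)\le1$. For $y\in\mathbb C^2$, put $y_\pm=(y_1\pm\mathrm iy_2)/\sqrt2$, so that $|y|^2=|y_+|^2+|y_-|^2$ and $y^\top y=2y_+y_-$. For $\xi=\operatorname{col}(u,y)$, the supply rate (13) gives
$$
\xi^*\Phi(-\mathrm i,\mathrm i)\xi=\gamma^2|u|^2-|y_-|^2.
$$

*One frequency.* Let $X_0\in\mathbb C^{2\times3}$ map $\xi$ to the vector $x$ with $x_+=u+\rho y_+$ and $x_-=0$. Suppose that $y=\zeta\Delta X_0\xi$ for a real contraction $\Delta$ and a complex number $|\zeta|\le1$. Lemma 1 gives $|y_+|+|y_-|\le|u+\rho y_+|$, and hence
$$
(1-\rho)|y_+|+|y_-|\le|u|.
$$
For $\gamma=2$, it follows that $\xi^*\Phi(-\mathrm i,\mathrm i)\xi>0$ whenever $\xi\ne0$.

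*All frequencies.* Keep $\gamma=2$, and define
$$
X(z)=-z^{-2}\operatorname{Re}X_0-z^{-1}\operatorname{Im}X_0,\qquad \phi_n(z)=\Big(\frac{1-z^{-2}}2\Big)^n.
$$
Then $X(\mathrm i)=X_0$, $\phi_n(\mathrm i)=1$ and $|\phi_n(e^{\mathrm i\theta})|=|\sin\theta|^n$.

Call a pair $(z,\zeta)$ with $z\in\mathbb T$ and $|\zeta|\le1$ *good* if $\xi^*\Phi(\bar z,z)\xi>0$ whenever $\xi\ne0$ and $y=\zeta\Delta X(z)\xi$ for a real contraction $\Delta$. By compactness of the unit sphere and of the set of contractions, the good pairs form a relatively open set. It contains all pairs with $z=\pm\mathrm i$, by the preceding paragraph and conjugation. It also contains all pairs with $\zeta=0$. For large $n$, it therefore contains $(z,\phi_n(z))$ for every $z\in\mathbb T$.

Fix such an $n$, and let $L=2n+2$. Since $z^L\phi_n(z)X(z)$ is a real polynomial matrix of degree less than $L$, it equals $[\,B\;\;0\,]\Lambda_L(z)$ for some $B\in\mathbb R^{2\times(3L+1)}$. We have shown that (4) holds on
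$$
\Sigma_0=\{\Delta B\mid\|\Delta\|\le1\}=\{\Theta\mid\Theta^\top\Theta\le B^\top B\}.
$$

*The data.* For $\delta>0$, take $3L+1$ experiments of length $L+1$ with
$$
Z=(B^\top B+\delta I)^{-1/2},\qquad Y=0,\qquad \Pi=I.
$$
Assumption 5 holds, $\hat\Theta=0$, and $\Sigma=\{\Theta\mid\Theta^\top\Theta\le B^\top B+\delta I\}$. These compact sets decrease to $\Sigma_0$ as $\delta\downarrow0$. Condition (4) is open in $\Theta$, so it holds on $\Sigma$ for small $\delta$. With $C_+(z)=[\,2z\;\;0\;\;0\,]$, we have $\chi_{\hat\Theta}(z)=2z^{2L+1}$. By Proposition 3(i) and Theorem 9, the data are informative for dissipativity with $\gamma=2$.

*Failure of (T1).* Suppose that $\nu(\tau,\beta)\le1$ at $z=\mathrm i$ for some $\gamma$ and some $(\tau,\beta)\in\Omega_{\mathbb R}$. Every complex line then contains a vector on which (9) is positive. With $(M,A,S)$ denoting the triple (10), this gives
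$$
(1-\tau)\big(\gamma^2|u|^2-|y_-|^2\big)+\tau\big(|\xi^\top S\xi|-\xi^*A\xi\big)>0\qquad\text{for all }\xi\ne0.
$$
The terms of $\xi^\top S\xi$ and $\xi^*A\xi$ that involve $\delta$ are $\delta\varphi^\top\varphi$ and $\delta|\varphi|^2$, with $\varphi$ as in the proof of Theorem 9. By the triangle inequality, the last bracket is at most its value for $\delta=0$, which is
$$
(|y_+|+|y_-|)^2-|u+\rho y_+|^2.
$$
Taking $(u,y_+,y_-)=(0,0,1)$ gives $\tau>1-\tau$. Taking $(1-\rho^2,\rho,0)$ gives $(1-\tau)\gamma^2(1-\rho^2)>\tau$. Together these imply $\gamma^2(1-\rho^2)>1$, so $\gamma>\gamma_0$. ∎

## Appendix D. Proof of Proposition 13

Deciding whether a simple graph has a cut with at least $\kappa\ge1$ edges is NP-complete [27]. Let $\mathcal L$ be the Laplacian of a graph with $n$ vertices, and put $c=4\kappa-2$. We have $0\le\mathcal L\le2nI$. For $x\in\{\pm1\}^n$, the number $x^\top\mathcal Lx$ is four times the size of the associated cut.

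Take $m=p=n$, $L=0$, $Z=I$, $Y=0$ and $\Pi=I$. The consistent systems are $y=\Theta u$ with $\|\Theta\|\le1$. Denote the successive samples in $w_{[t-n,t-1]}$ by $(u_j,y_j)$ for $1\le j\le n$, and let $e_j$ be the standard basis vectors. Put
$$
\alpha=e_1^\top u_1,\qquad r^2=\sum_j|u_j-\alpha e_j|^2,\qquad a=(e_j^\top y_j)_{j=1}^n,
$$
and define
$$
F(t)=c(\alpha^2+nr^2)-a^\top\mathcal La,\qquad s(t)=F(t+1)-F(t)+\frac{|w(t)|^2}{2n}.
$$
This is a supply rate with $d=n$, and its coefficient matrix is computable in polynomial time.

Suppose that there is no cut with at least $\kappa$ edges. By convexity, $x^\top\mathcal Lx\le c-2$ on $[-1,1]^n$. On any consistent behavior, $a=\alpha x+x'$, where $x\in[-1,1]^n$ is the diagonal of $\Theta$ and $|x'|\le r$. The triangle and Cauchy–Schwarz inequalities give
$$
a^\top\mathcal La\le\big(\sqrt{c-2}\,|\alpha|+\sqrt{2n}\,r\big)^2\le c(\alpha^2+nr^2).
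$$
So $F$ is a nonnegative storage function, and the data are informative.

Suppose instead that $x\in\{\pm1\}^n$ defines such a cut, and take $\Theta=\operatorname{diag}(x)$. Given a storage function $V$ with memory $k\ge n$, let $w$ vanish on $[0,k-1]$ and then apply the inputs $e_1,\dots,e_n$. We have $V(k)=F(k)=0$ and $F(k+n)\le-2$. The total supply over these $n$ steps is at most $-1$, so (2) forces $V(k+n)<0$. Hence the data are not informative. ∎
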